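\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\simplex}{\triangle}
\newcommand{\cube}{\square}
\newcommand{\M}{\mathcal{M}}
\newcommand{\UM}{\mathrm{U}(\mathcal{M})}
\newcommand{\UMsh}{\mathrm{U}(\mathcal{M}_{sh})}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
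\newcommand{\cT}{\mathcal{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Nc}{\mathrm{N}^{c}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\cs}{\mathsf{cs}}
\newcommand{\EZ}{\mathrm{EZ}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\km}{\mathbin{\ast_{\mathrm{KM}}}}
\newcommand{\lo}{\mathtt{0}}
\newcommand{\hi}{\mathtt{1}}
\newcommand{\ee}{\mathtt{e}}
\newcommand{\pdfEinfty}{\texorpdfstring{$E_\infty$}{E-infty}}

\title[Full $E_\infty$-structures and the Cartan--Serre map]{Full $E_\infty$-structures on cubical cochains and the Cartan--Serre map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cartan--Serre map compares cubical and simplicial cochains.
Kaufmann and Medina-Mardones proved that it respects a proper suboperad of the $E_\infty$-operad $\UM$.
We remove this restriction by constructing a new join product on cubes, the only natural one that the map preserves.
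We also prove that the map strictly preserves the action of the Barratt--Eccles operad.
The corresponding statement for the surjection operad is false: not even its $E_2$-suboperad acts naturally on cubical cochains.
\end{abstract}

\maketitle

\section{Introduction}

Serre built his spectral sequence from singular cubes, and he related them to singular simplices through a map collapsing the cube onto the simplex \cite[p.~442]{Ser51}, which Eilenberg and Mac~Lane attribute to Cartan \cite[p.~199]{EM53}.
This \emph{Cartan--Serre map} identifies the two cohomology theories and preserves cup products of cochains.
Cochains carry much more than a product.
They form an $E_\infty$-algebra, which encodes the Steenrod operations and determines the homotopy type of a nilpotent space of finite type \cite{Man06}.
It is natural to ask how much of this structure the collapse preserves strictly.

Three explicit $E_\infty$-operads are commonly used on simplicial cochains: the surjection operad $\X$ \cite{MS03,BF04}, the Barratt--Eccles operad $\E$ \cite{BF04}, and the operad $\UM$ of the prop $\M$ generated by a counit, a coproduct and a join \cite{Med20}.
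Kaufmann and Medina-Mardones \cite{KM22} defined a join on cubes, and hence an action of $\UM$ on cubical cochains.
They showed that the Cartan--Serre map does not preserve this action, but that it does preserve its restriction to the suboperad $\UMsh$ generated by shuffle graphs.
To our knowledge this is the strongest strict comparison available.
Their structure has since been shown to be monoidal \cite{MR24} and has been extended to multisimplicial sets \cite{MPS}, where it is compared with the simplicial one through an inclusion instead of a collapse.

We answer the question for all three operads, keeping the simplicial structures unchanged.
For a simplicial set $Y$, let $\cU Y$ be the cubical set of maps $(\simplex^1)^n \to Y$.
It has connections, and we write $\N_c^\bullet(\cU Y)$ for the cochains that vanish on degeneracies and on connections.

\begin{theorem*}
Cubical cochains carry explicit natural actions of $\UM$ and of $\E$, both extending the Serre product, such that for every simplicial set $Y$ the Cartan--Serre map
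\[
\N_c^\bullet(\cU Y) \to \N^\bullet(Y)
\]
is a quasi-isomorphism of $\UM$-algebras and of $\E$-algebras.
The action of $\UM$ restricts on $\UMsh$ to that of \cite{KM22}.
\end{theorem*}

This is Theorem~\ref{t:global}, combined with Theorem~\ref{t:structures}.
Theorem~\ref{t:global} also covers the singular cochains of a space, and it includes a version in which connections are not divided out.
Some care about normalization is needed here, in \cite{KM22} as well; see \S\ref{ss:global}.

The action of $\UM$ comes from a new join on cubes.
It is associative and commutative, and it is forced: no other natural product is preserved by the Cartan--Serre map (Theorem~\ref{t:local M}).
The action of $\E$ is not new.
It is the tensor power of the action on the interval, formed with the diagonal of \cite{BF04} and considered by Fresse and Guerra \cite[Appendix~A]{FG}.
What is new is its compatibility with the Cartan--Serre map.
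The closest earlier results that we know are the computations on spheres, cones and suspensions in \cite[\S3.2]{BF04} and on connections in \cite[Appendix~A]{FG}.
Our proof uses the principle, developed by Brumfiel and Morgan \cite{BM}, that natural chain maps can be recognized by means of a contraction.

\begin{corollary*}
The cochains of a cubical set and of its triangulation are joined by a natural zig-zag of two quasi-isomorphisms of $\UM$- and $\E$-algebras.
\end{corollary*}

This is Corollary~\ref{c:zigzag}, and Proposition~\ref{p:no direct} shows that the zig-zag cannot be replaced by a single map.

Both $\E$ and $\UM$ are large, and one would most like to have the theorem for the small operad $\X$.
It is known that the usual cubical cup-$1$ product satisfies the Hirsch formula only up to homotopy \cite[Introduction]{LM}, but this leaves open the possibility of a better choice.
We show in Theorem~\ref{t:no-go} that there is none.
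Let $F_2\X \subset \X$ be the $E_2$-suboperad, whose algebras are the homotopy Gerstenhaber algebras.

\begin{theorem*}
Over a nonzero ring, the Serre product on the cochains of $\bd\cube^3$ does not extend to an $F_2\X$-algebra structure.
Moreover, cubical cochains admit no natural $F_2\X$-algebra structure whose product on a point is the usual one.
\end{theorem*}

\begin{remark*}
The positive results are proved below for chains and coalgebras.
The statements above are their linear duals.
\end{remark*}

\section*{Outline}

Section~\ref{s:prelim} fixes conventions, and Section~\ref{s:operads} recalls the three operads and their actions on simplicial chains.
The two cubical structures are defined in Section~\ref{s:cubical}.
Section~\ref{s:cs} contains the no-go results and the comparison theorems.
Section~\ref{s:future} records what remains open.

\section{Conventions and preliminaries}\label{s:prelim}

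\subsection{Chain complexes}

We work over a commutative unital ring $\kk$ and use the Koszul sign rule.
Chains are graded homologically, cochains cohomologically, and $[-,-]$ is the graded commutator.
If $x$ is an element of a presheaf and $\theta$ is a morphism of the indexing category, then $x\theta$ is the pullback of $x$ along $\theta$.
A map of representable objects and the chain map it induces are denoted by the same symbol.

\subsection{Acyclic models}\label{ss:acyclic}

We use the theorem of acyclic models \cite{EM53} in the following form.
Let $F$ and $G$ be functors to non-negatively graded chain complexes.
Suppose that each $F_n$ and each $G_n$ is a natural retract of a functor $\kk\{\mathrm{Hom}(M,-)\}$, where $M$ is an object such that $F(M)$ and $G(M)$ have no homology in positive degrees.
Then a natural chain map $F \to G$ that is an isomorphism on $\mathrm{H}_0$ is a natural chain homotopy equivalence.

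\section{Operads, props and \pdfEinfty-structures}\label{s:operads}

\subsection{Coalgebras over operads}

A coalgebra over an operad $\mathcal O$ is a chain complex $C$ with equivariant chain maps $\mathcal O(r) \ot C \to C^{\ot r}$, written $w \ot c \mapsto w \cdot c$, that respect composition and units.
Its linear dual is an $\mathcal O$-algebra.
Colimits of $\mathcal O$-coalgebras are computed in chain complexes.
A natural structure on the chains of representable presheaves therefore extends to all presheaves, by the formula
\begin{equation}\label{e:extension}
w \cdot x = x_\ast^{\ot r}(w \cdot t).
\end{equation}
Here $x_\ast$ is the chain map induced by the characteristic map of the cell $x$, and $t$ is the top cell of its domain.

\subsection{The prop $\M$}

An \emph{$\M$-bialgebra} is a chain complex $C$ with chain maps $\epsilon \colon C \to \kk$ and $\Delta \colon C \to C \ot C$ and a degree $1$ product $\ast$, such that $\epsilon$ is a counit for $\Delta$, $\epsilon(x \ast y) = 0$, and
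\begin{equation}\label{e:boundary}
\bd(x \ast y) + \bd x \ast y + (-1)^{|x|} x \ast \bd y = \epsilon(x)\,y - \epsilon(y)\,x.
\end{equation}
Let $\M$ be the prop with this presentation.
Its operations with one input form an $E_\infty$-operad $\UM$ \cite[Theorem~3.3]{Med20}.
Every $\M$-bialgebra is a $\UM$-coalgebra, and a chain map preserving $\epsilon$, $\Delta$ and $\ast$ is a morphism of $\UM$-coalgebras.

A \emph{shuffle operation} first applies an iterated coproduct, then distributes the tensor factors into groups while keeping their order within each group, and finally multiplies each group from left to right.
These operations generate the suboperad $\UMsh$ of \cite[\S5.5]{KM22}.

\subsection{The Barratt--Eccles and surjection operads}

We follow \cite[\S1]{BF04}.
The module $\E(r)_d$ is spanned by the tuples $w = (w_0,\dots,w_d)$ of elements of $\sym_r$, a tuple with two equal consecutive entries being zero.
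The group $\sym_r$ acts diagonally.
The Alexander--Whitney diagonal of $\E$ makes $\E$-coalgebras a monoidal category with unit $\kk$.
Explicitly,
\begin{equation}\label{e:tensor}
w \cdot (c \ot c') = \sum_{j=0}^d (-1)^{(d-j)|c|}\, \mathrm{sh}\big( (w_0,\dots,w_j) \cdot c \,\ot\, (w_j,\dots,w_d) \cdot c' \big),
\end{equation}
where $\mathrm{sh} \colon C^{\ot r} \ot C'^{\ot r} \to (C \ot C')^{\ot r}$ interleaves the factors.

The module $\X(r)_d$ is spanned by the sequences $(u(1),\dots,u(r+d))$ that take every value in $\{1,\dots,r\}$, a sequence with two equal consecutive entries being zero.
Table reduction is a morphism of operads $\TR \colon \E \to \X$.
We need only the following part of its definition \cite[\S1.3]{BF04}.
\begin{enumerate}
\item[(T)] If $d = 0$, then $\TR(w) = (w_0(1),\dots,w_0(r))$.
If $d > 0$, then each sequence in $\TR(w)$ starts with $w_0(1),\dots,w_0(k)$ for some $k$, where $w_0(k)$ occurs again later and the preceding values do not.
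\end{enumerate}

The sequences $(1,2)$ and $(1,2,1)$ lie in $F_2\X$.
On a cohomologically graded $F_2\X$-algebra they define an associative product and an operation $\beta$ of degree $-1$.
With a suitable choice of the sign of $\beta$, these satisfy
\begin{align}
d\beta(a,b) + \beta(da,b) + (-1)^{|a|}\beta(a,db) &= (-1)^{|a||b|}ba - ab, \label{e:cup1}\\
\beta(ab,c) &= (-1)^{|a|} a\,\beta(b,c) + (-1)^{|b||c|}\beta(a,c)\,b. \label{e:hirsch}
\end{align}
The second identity is the \emph{Hirsch formula}.

\subsection{Simplicial chains}\label{ss:simplicial}

We write $d^i$ and $s^i$ for the cofaces and codegeneracies of the simplex category.
The unnormalized and normalized chains of a simplicial set $Y$ are $\C(Y)$ and $\N(Y)$.

Identify the basis element $[v_0,\dots,v_m]$ of $\N(\simplex^n)$ with the monomial $[v_0] \wedge \dots \wedge [v_m]$ in the exterior algebra on the vertices, so that $x \wedge y = (-1)^{(|x|+1)(|y|+1)} y \wedge x$.
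The augmentation, the Alexander--Whitney coproduct and the \emph{join}
\[
x \ast y = (-1)^{|x|}\, x \wedge y
\]
make $\N(\simplex^n)$ a natural $\M$-bialgebra \cite[Theorem~4.2]{Med20}.

The complex $\N(\simplex^n)$ is also a natural $\X$-coalgebra \cite[\S2.2]{BF04}, and hence an $\E$-coalgebra through $\TR$.
We need the action only up to signs.
\begin{enumerate}
\item[(I)] A sequence $(u(1),\dots,u(m))$ sends $[0,\dots,n]$ to a signed sum indexed by $0 = n_0 \le \dots \le n_m = n$.
The $k$th tensor factor of a term is the concatenation of the intervals $[n_{i-1},\dots,n_i]$ with $u(i) = k$.
It is zero if a vertex is repeated.
\end{enumerate}

Formula \eqref{e:extension} makes $\N(Y)$ a coalgebra over $\UM$ and over $\E$.
Applied to the underlying semi-simplicial set of $Y$, it does the same for $\C(Y)$.
The quotient map $\C(Y) \to \N(Y)$ is a quasi-isomorphism preserving both structures.

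\section{Two \pdfEinfty-structures on cubical chains}\label{s:cubical}

\subsection{Cubical sets}

The category $\cube$ has objects $2^n = \{0,1\}^n$.
It is generated by the cofaces $\delta_i^0, \delta_i^1$, which insert a constant as the $i$th coordinate, and the codegeneracies $\sigma_i$, which delete the $i$th coordinate.
For $S \subseteq \{1,\dots,n\}$, let $\pi_S \colon 2^n \to 2^{|S|}$ be the projection keeping the coordinates in $S$.
The category $\cube_c$ is obtained by adding the \emph{connections}
\[
\gamma_i(x_1,\dots,x_{n+1}) = (x_1,\dots,x_ix_{i+1},\dots,x_{n+1}).
\]
Presheaves on $\cube$ and on $\cube_c$ are \emph{cubical sets} and \emph{cubical sets with connections}.

We use two examples of the latter.
The $n$-cubes of $\cU Y$ are the simplicial maps $(\simplex^1)^n \to Y$, where $(\simplex^1)^n$ is the nerve of the poset $2^n$.
The $n$-cubes of $\Sing^\cube \fZ$ are the continuous maps from $[0,1]^n$ to the space $\fZ$, with morphisms of $\cube_c$ acting by the formulas above.
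As a functor to cubical sets, $\cU$ has a left adjoint $\cT$, the \emph{triangulation}.

\subsection{Cubical chains}

The complex $\N(X)$ is spanned by the cubes of $X$ modulo those of the form $f\sigma_i$.
Its differential is $\bd = \sum_j (-1)^{j-1}\bd_j$, where $\bd_j f = f\delta_j^1 - f\delta_j^0$.
If $X$ has connections, $\Nc(X)$ is the further quotient by the cubes $f\gamma_i$.
The following lemma is known, see \cite{BGJW}; we include a proof for our conventions.

\begin{lemma}\label{l:connections}
The cubes $f\gamma_i$ span an acyclic subcomplex of $\N(X)$.
Hence $\N(X) \to \Nc(X)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
In $\N(X)$ we have
\[
\bd_j(f\gamma_i) =
\begin{cases}
(\bd_j f)\gamma_{i-1} & j < i,\\
f & j = i,\ i+1,\\
(\bd_{j-1} f)\gamma_i & j > i+1.
\end{cases}
\]
So the cubes $f\gamma_j$ with $j \le i$ span a subcomplex $G_i$, with $G_0 = 0$.
The assignment $g \mapsto g\gamma_i$ preserves degenerate cubes.
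It also preserves $G_{i-1}$, because $\gamma_j\gamma_i = \gamma_{i-1}\gamma_j$ for $j < i$.
For $g = f\gamma_i$ we have, modulo $G_{i-1}$,
\[
\bd(g\gamma_i) \equiv -\sum_{j>i} (-1)^{j-1}(\bd_j g)\gamma_i,
\qquad
\bd g \equiv \sum_{j>i+1} (-1)^{j-1}\bd_j g.
\]
Thus $\bd(g\gamma_i) + (\bd g)\gamma_i \equiv (-1)^{i+1} g$.
Each $G_i/G_{i-1}$ is therefore acyclic, and so is $\bigcup_i G_i$.
\end{proof}

Let $I = \N(\simplex^1)$, with basis $\lo = [0]$, $\hi = [1]$ and $\ee = [0,1]$.
Then $\N(\cube^n) = I^{\ot n}$, and we write its basis elements as words in $\lo,\hi,\ee$.
The same complex is $\Nc$ of the representable cubical set with connections.
The generators of $\cube_c$ act by tensoring identities with a vertex $\kk \to I$, with $\epsilon \colon I \to \kk$, or with the map $\gamma \colon I \ot I \to I$ given by
\[
\gamma(\hi a) = \gamma(a \hi) = a, \qquad \gamma(\lo\lo) = \lo, \qquad \gamma(\lo\ee) = \gamma(\ee\lo) = \gamma(\ee\ee) = 0.
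\]

\subsection{The Serre coalgebra and its Barratt--Eccles extension}

We give $\N(\cube^n) = I^{\ot n}$ the tensor power \eqref{e:tensor} of the $\E$-coalgebra structure of $I$.
The degree $0$ elements of arities $0$ and $2$ then act by the \emph{Serre} counit and coproduct $(\epsilon,\Delta)$, the tensor powers of the Alexander--Whitney ones.
The maps $\kk \to I$ and $I \to \kk$ are induced by simplicial maps, so the structure is natural with respect to $\cube$.

\subsection{Degree 1 product}

\begin{definition}
The product $\star$ is zero on $\N(\cube^0)$.
For $n > 0$ it is defined recursively by the following rules, in which $x,y \in \N(\cube^{n-1})$:
\begin{equation}\label{e:star}
\begin{aligned}
\lo x \star \lo y &= \lo(x \star y), &
\hi x \star \hi y &= \hi(x \star y),\\
\lo x \star \hi y &= \lo(x \star y) + \epsilon(x)\,\ee y, \qquad &
\hi x \star \lo y &= \lo(x \star y) - \epsilon(y)\,\ee x,\\
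\ee x \star \hi y &= -\ee(x \star y), &
\hi x \star \ee y &= -(-1)^{|x|}\,\ee(x \star y),
\end{aligned}
\end{equation}
and $\lo x \star \ee y = \ee x \star \lo y = \ee x \star \ee y = 0$.
\end{definition}

For comparison, the product of \cite[\S4.5]{KM22} is given on words by
\begin{equation}\label{e:km}
x \km y = (-1)^{|x|}\sum_{i} \epsilon(y_{<i})\,\epsilon(x_{>i})\; x_{<i}\,(x_i \ast y_i)\,y_{>i}.
\end{equation}

\begin{example*}
Both products send $\lo\lo \ot \hi\hi$ to the path $\lo\ee + \ee\hi$.
In the other order,
\[
\hi\hi \star \lo\lo = -\lo\ee - \ee\hi,
\qquad
\hi\hi \km \lo\lo = -\ee\lo - \hi\ee.
\]
So $\star$ returns along the same path, while $\km$ goes around the other side of the square.
\end{example*}

\begin{lemma}\label{l:natural}
The product $\star$ is natural with respect to $\cube$.
\end{lemma}

\begin{proof}
By \eqref{e:star}, if a degree $0$ map $f$ preserves $\epsilon$ and $\star$, then so does $\id_I \ot f$.
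It therefore suffices to consider $\delta_1^0$, $\delta_1^1$ and $\sigma_1$.
The first row of \eqref{e:star} handles the cofaces.
The map $\sigma_1$ deletes an initial $\lo$ or $\hi$ and kills words starting with $\ee$.
It sends the right-hand sides in the first two rows to $x \star y$ and all the others to $0$, as required.
\end{proof}

\begin{lemma}\label{l:shuffle}
Each shuffle operation is the same map whether it is formed with $\star$ or with $\km$.
\end{lemma}

\begin{proof}
As in \cite[\S5.6]{KM22}, order words letter by letter using $\lo < \ee < \hi$.
For letters $a$ and $b$, formula \eqref{e:km} gives
\[
ax \km by = (-1)^{|a|}\epsilon(b)\, a(x \km y) + \epsilon(x)\,(a \ast b)\,y.
\]
For each of the six pairs $a \le b$ this is the rule defining $\star$.
By induction, $x \star y = x \km y$ whenever $x \le y$.

If $x,y \le z$, then every word in $x \km y$ is $\le z$.
Indeed, it has the form $x_{<i}\,\ee\,y_{>i}$ with $\{x_i,y_i\} = \{\lo,\hi\}$, which forces $z_i = \hi$.
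Hence the left to right products of words $x^{(1)} \le \dots \le x^{(k)}$ agree for $\star$ and $\km$.

Finally, every term in an iterated Serre coproduct of a word is an increasing sequence of words, because this is true in $I$.
A shuffle operation only multiplies subsequences of such sequences.
\end{proof}

\subsection{\pdfEinfty-coalgebras on cubical chains}

\begin{theorem}\label{t:structures}
The maps $\epsilon$, $\Delta$ and $\star$ make $\N(\cube^n)$ an $\M$-bialgebra.
This structure and the $\E$-coalgebra structure are natural with respect to $\cube_c$.
Consequently $\N(X)$, and $\Nc(X)$ if $X$ has connections, are natural coalgebras over $\UM$ and over $\E$, extending the Serre coalgebra.
The restriction to $\UMsh$ is the structure of \cite{KM22}.
\end{theorem}

Given \eqref{e:extension} and Lemmas~\ref{l:natural} and~\ref{l:shuffle}, it remains to check relation \eqref{e:boundary} and naturality for connections.
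We do this at the end of \S\ref{ss:M}, without using either fact before then.

\section{The Cartan--Serre map}\label{s:cs}

\subsection{The collapse maps}

Let $\EZ$ denote the Eilenberg--Zilber shuffle map, which is natural and associative.
For $p,q \ge 0$ define an order-preserving map
\[
\kappa = \kappa_{p,q} \colon [p] \times [q] \to [p+q],
\qquad
\kappa(i,j) =
\begin{cases} i & i < p,\\ p+j & i = p, \end{cases}
\]
and put
\[
K = \N(\kappa) \circ \EZ \colon \N(\simplex^p) \ot \N(\simplex^q) \to \N(\simplex^{p+q}).
\]

Let $\cs \colon 2^n \to [n]$ count the initial coordinates equal to $1$.
The \emph{Cartan--Serre map} is
\[
\CS = \N(\cs) \circ \EZ \colon \N(\cube^n) \to \N(\simplex^n).
\]
Since $\cs = \kappa_{1,n-1}(\id \times \cs)$, we have $\CS = K(\id \ot \CS)$.
For $x \in \N(\cube^{n-1})$, write $\bar x = d^0\CS(x)$ for $\CS(x)$ with all vertices increased by one.
Then
\begin{equation}\label{e:cs recursion}
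\CS(\lo x) = \epsilon(x)[0], \qquad
\CS(\hi x) = \bar x, \qquad
\CS(\ee x) = [0] \wedge \bar x.
\end{equation}
In particular $\CS(\ee \cdots \ee) = [0,\dots,n]$, and $\CS$ is the map described in \cite[\S5.6]{KM22}.

Directly from the definition of $\cs$,
\begin{equation}\label{e:cs identities}
\begin{aligned}
\cs\,\delta_i^1 &= d^{i-1}\cs, \qquad & \cs\,\delta_i^0 &= \iota\,\cs\,\pi_{\{1,\dots,i-1\}},\\
\cs\,\gamma_i &= s^{i-1}\cs, & \cs\,\sigma_{n+1} &= s^{n}\cs,
\end{aligned}
\end{equation}
as maps to $[n]$, where $\iota \colon [i-1] \to [n]$ is the inclusion.
The map $\EZ \colon I^{\ot n} \to \N((\simplex^1)^n)$ is natural with respect to $\cube_c$, since $\gamma$ is the composite of $\EZ$ with the map induced by the minimum.
So \eqref{e:cs identities} also holds on chains, with $\CS$ in place of $\cs$.

\subsection{No-go results}

We first exclude the surjection operad.
The obstruction is that the cochains of a cubical complex have too few derivations.

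Write $x_-$ and $x_+$ for the initial and terminal vertices of a cube $x$.
Call a dg algebra structure on $A = \N^\bullet(X)$ \emph{standard} if
\begin{equation}\label{e:standard}
(fa)(x) = f(x_-)\,a(x), \qquad (af)(x) = a(x)\,f(x_+)
\end{equation}
for all $f \in A^0$ and $a \in A$.
The Serre product is standard.
Say that $X$ has \emph{long $p$-diagonals} if no non-degenerate $p$-cube has the same initial and terminal vertices as a $1$-cube, degenerate or not.
Every subcomplex of the usual cubulation of $\mathbb R^n$ has long $p$-diagonals for all $p \ge 2$.

\begin{lemma}\label{l:derivations}
Let $p \ge 2$, let $X$ have long $p$-diagonals, and give $A = \N^\bullet(X)$ a standard dg algebra structure.
If $z \in A^p$ is a cocycle and $[z,-] = [d,D]$ for a derivation $D$ of degree $p-1$, then $z$ is a coboundary.
\end{lemma}

\begin{proof}
Let $e_v \in A^0$ be the indicator function of a vertex $v$.
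Define $u \in A^{p-1}$ by $u(x) = D(e_{x_+})(x)$, so that $ue_v = D(e_v)e_v$.
For $f \in A^0$, apply $D$ to $fe_v = f(v)e_v$ and multiply on the right by $e_v$.
This gives
\[
D(f)e_v = f(v)\,ue_v - fue_v = [u,f]e_v
\]
for every $v$, so $D(f) = [u,f]$.
The derivation $D' = D - [u,-]$ thus vanishes on $A^0$ and is a map of $A^0$-bimodules.
It satisfies $[d,D'] = [z - du,-]$.

Let $x$ be a non-degenerate $p$-cube and let $a \in A^1$.
By hypothesis $e_{x_-} a\, e_{x_+} = 0$, so
\[
D'(a)(x) = \big(e_{x_-} D'(a)\, e_{x_+}\big)(x) = D'(e_{x_-} a\, e_{x_+})(x) = 0.
\]
Hence $D'$ vanishes on $A^1$ too, and $[z-du,e_v] = [d,D'](e_v) = 0$ for every $v$.
Take $v = x_+$ and evaluate on $x$.
Since $x_- \ne x_+$, we obtain $(z-du)(x) = 0$.
\end{proof}

\begin{theorem}\label{t:no-go}
Let $\kk \ne 0$.
\begin{enumerate}
\item Suppose that $X$ has long $p$-diagonals and that $\mathrm H^p(X;\kk) \ne 0$, for some $p \ge 2$.
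Then the Serre algebra $\N^\bullet(X)$ admits no operation $\beta$ satisfying \eqref{e:cup1} and \eqref{e:hirsch}.
In particular, it does not extend to an $F_2\X$-algebra.
This applies to $X = \bd\cube^3$.
\item There is no natural $F_2\X$-algebra structure on the cochains of cubical sets whose product on $\N^\bullet(\cube^0) = \kk$ is the multiplication of $\kk$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose a dg algebra has an operation $\beta$ satisfying \eqref{e:cup1} and \eqref{e:hirsch}.
For a cocycle $z$ of degree $p$, set $D(a) = (-1)^{p|a|}\beta(a,z)$.
By \eqref{e:hirsch}, $D$ is a derivation of degree $p-1$, and by \eqref{e:cup1}, $[d,D] = [z,-]$.
So the algebra has the following property:
\begin{enumerate}
\item[(D)] the commutator with any cocycle is the boundary of a derivation.
\end{enumerate}
Part (1) now follows from Lemma~\ref{l:derivations}.

For part (2) we use only finite cubical sets, so we may tensor with a residue field and assume that $\kk$ is a field.
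By naturality, the product of $0$-cochains is pointwise.

On $\cube^1$, let $a = de_1 = -de_0$, and write $e_ia = \lambda_ia$ and $ae_i = \rho_ia$.
Differentiating $e_i^2 = e_i$ and $e_0e_1 = 0$ gives $\lambda_i + \rho_i = 1$ and $\rho_1 = \lambda_0$.
Associativity gives $\lambda_0^2 = \lambda_0$.
Property (D) is unchanged on passing to the graded opposite product, so we may assume $\lambda_0 = 1$.
Then $\rho_1 = 1$ and $\lambda_1 = \rho_0 = 0$.
By naturality, \eqref{e:standard} holds for $1$-cochains on every $X$.

On $\cube^2$, let $a$ be the indicator of an edge starting at the vertex $00$.
Then $da$ spans the $2$-cochains and $e_{00}a = a$.
No edge ends at $00$, so $(de_{00})a = (de_{00})e_{00}a = 0$.
Differentiating $e_{00}a = a$ now gives $e_{00}\,da = da$, whence $f\,da = fe_{00}\,da = f(00)\,da$ for $f \in A^0$.
The symmetric argument, with an edge ending at $11$, gives the second half of \eqref{e:standard}.
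By naturality, \eqref{e:standard} holds for $2$-cochains on every $X$.

Thus $\N^\bullet(\bd\cube^3)$ is standard and satisfies (D).
Since $\mathrm H^2(\bd\cube^3;\kk) \ne 0$, this contradicts Lemma~\ref{l:derivations}.
\end{proof}

The proof uses only cubes, their faces and $\bd\cube^3$, so it applies equally to cubical sets with connections.

\begin{example*}
Let $L$ be the graph with two vertices and two edges from the first to the second.
Its simplicial cochains form an $\X$-algebra.
The dg algebra $\N^\bullet(L) \ot \N^\bullet(L)$ is the Serre algebra of a torus with long $2$-diagonals, so it is not an $F_2\X$-algebra.
Hence the Hirsch algebra structure that Franz \cite{Fra} constructs on a tensor product of homotopy Gerstenhaber algebras cannot in general be replaced by a homotopy Gerstenhaber structure with the same product.
\end{example*}

\subsection{$\E$-coalgebra preservation}

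Call a basis element of $\N(\simplex^n)^{\ot r}$ \emph{leading} if it has the form
\[
[0] \ot \dots \ot [0] \ot [0,v_1,\dots,v_m] \ot y_1 \ot \dots \ot y_\ell,
\qquad m \ge 1.
\]
The initial string of factors $[0]$ may be empty, and the $y_i$ are arbitrary.
Call a chain \emph{leading} if it is a linear combination of such elements.
The next two lemmas are an instance of the method of \cite{BM}.

\begin{lemma}\label{l:leading cycle}
A leading cycle is zero.
\end{lemma}

\begin{proof}
Let $h(x) = [0] \wedge x$ and $\eta(x) = \epsilon(x)[0]$, so that $\bd h + h\bd = \id - \eta$.
Then
\[
H = \sum_{j=1}^r \eta^{\ot (j-1)} \ot h \ot \id^{\ot (r-j)}
\]
satisfies $\bd H + H\bd = \id - \eta^{\ot r}$.
Both $H$ and $\eta^{\ot r}$ vanish on leading chains.
\end{proof}

\begin{lemma}\label{l:leading action}
Let $n,r \ge 1$, and let $w = (w_0,\dots,w_d) \in \E(r)$ with $w_0$ the identity.
Then $w \cdot [0,\dots,n]$ is leading.
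\end{lemma}

\begin{proof}
By (T), each sequence in $\TR(w)$ starts with $1,\dots,k$, where $1,\dots,k-1$ occur only once.
Moreover, either $k$ occurs again or the sequence is $(1,\dots,r)$ with $k = r$.
Consider a nonzero term of (I).

Suppose $n_j > 0$ for some $j < k$, and take the least such $j$.
Then the first $j-1$ factors are $[0]$ and the $j$th is $[0,\dots,n_j]$.
Otherwise the first $k-1$ factors are $[0]$ and the $k$th starts with $0$.
That factor has positive dimension, since it is either a concatenation of at least two intervals or all of $[0,\dots,n]$.
\end{proof}

\begin{theorem}\label{t:local E}
The maps $K \colon \N(\simplex^p) \ot \N(\simplex^q) \to \N(\simplex^{p+q})$ and $\CS \colon \N(\cube^n) \to \N(\simplex^n)$ are morphisms of $\E$-coalgebras.
\end{theorem}

\begin{proof}
Since $\CS = K(\id \ot \CS)$, it suffices to treat $K$.
We use induction on $p+q$.
If $p$ or $q$ is zero, then $K$ is a unit isomorphism of the monoidal structure.
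So let $p,q > 0$, and consider the equivariant chain map
\[
F(w \ot c) = K^{\ot r}(w \cdot c) - w \cdot K(c),
\qquad w \in \E(r).
\]
It vanishes for $r = 0$ because $K$ preserves augmentations.
Let $r \ge 1$.

The restrictions of $\kappa$ to the facets of $[p] \times [q]$ are
\begin{align*}
\kappa_{p,q}(d^i \times \id) &= d^i\kappa_{p-1,q} \quad (i < p),\\
\kappa_{p,q}(d^p \times \id) &= \iota\,\mathrm{pr}_1,\\
\kappa_{p,q}(\id \times d^j) &= d^{p+j}\kappa_{p,q-1},
\end{align*}
where $\iota \colon [p-1] \to [p+q]$ is the inclusion.
We have $\N(\mathrm{pr}_1) \circ \EZ = \id \ot \epsilon$.
By the naturality of $\EZ$ and the induction hypothesis, the restriction of $K$ to each facet is therefore a morphism of $\E$-coalgebras.
So $F(w \ot c) = 0$ for every basis element $c$ other than $t = [0,\dots,p] \ot [0,\dots,q]$.

We prove $F(w \ot t) = 0$ by a second induction, on the degree $d$ of $w = (w_0,\dots,w_d)$.
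By equivariance we may assume that $w_0$ is the identity.
The chain $F(w \ot t)$ is a cycle, because
\[
\bd F(w \ot t) = F(\bd w \ot t) \pm F(w \ot \bd t) = 0.
\]
By Lemma~\ref{l:leading cycle} it suffices to show that it is leading.

The chain $w \cdot K(t) = w \cdot [0,\dots,p+q]$ is leading by Lemma~\ref{l:leading action}.
The same lemma applies to each $(w_0,\dots,w_j) \cdot [0,\dots,p]$.
So by \eqref{e:tensor}, $K^{\ot r}(w \cdot t)$ is a combination of elements
\[
K(x_1 \ot y_1) \ot \dots \ot K(x_r \ot y_r)
\]
in which $x_1 \ot \dots \ot x_r$ is a leading basis element.
Since $p > 0$, we have $\kappa(0,j) = 0$ for every $j$.
Hence $K([0] \ot y) = \epsilon(y)[0]$.
For the same reason, if $x$ has positive dimension and starts at $0$, then every simplex in $K(x \ot y)$ has positive dimension and starts at $0$.
Thus $K^{\ot r}(w \cdot t)$ is leading.
\end{proof}

In particular, we recover the fact that $\CS$ preserves $\epsilon$ and $\Delta$.

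\subsection{$\M$-bialgebra preservation}\label{ss:M}

\begin{lemma}\label{l:multiplicative}
For all $x,y \in \N(\cube^n)$ we have $\CS(x \star y) = \CS(x) \ast \CS(y)$.
\end{lemma}

\begin{proof}
For $n = 0$ both sides vanish.
For $n > 0$, let $x,y \in \N(\cube^{n-1})$ and put $v = [0]$.
By induction $\overline{x \star y} = \bar x \ast \bar y$.
Also $\CS(\lo(x \star y)) = 0$, since $x \star y$ has positive degree.
Using \eqref{e:star} and \eqref{e:cs recursion} for the first equality in each line, and the definition of the join for the second, we find
\begin{align*}
\CS(\hi x \star \hi y) &= \overline{x \star y} = \bar x \ast \bar y,\\
\CS(\lo x \star \hi y) &= \epsilon(x)\, v \wedge \bar y = \epsilon(x)v \ast \bar y,\\
\CS(\hi x \star \lo y) &= -\epsilon(y)\, v \wedge \bar x = \bar x \ast \epsilon(y)v,\\
\CS(\ee x \star \hi y) &= -v \wedge (\bar x \ast \bar y) = (v \wedge \bar x) \ast \bar y,\\
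\CS(\hi x \star \ee y) &= -(-1)^{|x|}\, v \wedge (\bar x \ast \bar y) = \bar x \ast (v \wedge \bar y).
\end{align*}
In the remaining four cases neither word starts with $\hi$.
Then $\CS$ kills their product, and the join of their images is zero because both images are multiples of $v$ in the exterior algebra.
\end{proof}

The map $\CS$ has a large kernel, but its composites with the projections detect every chain.
For $S \subseteq \{1,\dots,n\}$ put
\[
\Phi_S = \CS \circ \pi_S \colon \N(\cube^n) \to \N(\simplex^{|S|}).
\]

\begin{lemma}\label{l:detection}
If $\Phi_S(c) = 0$ for every $S$, then $c = 0$.
\end{lemma}

\begin{proof}
This is clear for $n = 0$.
For $n > 0$ write $c = \lo x + \hi y + \ee z$.
Given $S$, let $S' = \{i \ge 1 \mid i+1 \in S\}$.
If $1 \in S$, then
\[
\Phi_S(c) = \epsilon(x)[0] + d^0\Phi_{S'}(y) + [0] \wedge d^0\Phi_{S'}(z).
\]
The three summands involve disjoint sets of simplices, so $\Phi_{S'}(y) = \Phi_{S'}(z) = 0$ for all $S'$.
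By induction $y = z = 0$.
If $1 \notin S$, we then have $\Phi_S(c) = \Phi_{S'}(x)$, and induction gives $x = 0$.
\end{proof}

\begin{theorem}\label{t:local M}
\leavevmode
\begin{enumerate}
\item $(\N(\cube^n),\epsilon,\Delta,\star)$ is an $\M$-bialgebra, and $\CS$ is a morphism of $\M$-bialgebras.
\item The product $\star$ is the only family of bilinear products on the complexes $\N(\cube^n)$ that is natural for codegeneracies and is carried by $\CS$ to the simplicial join.
\item Consider a linear identity between operations $C^{\ot m} \to C$ built from $\bd$, $\epsilon$, $\Delta$, the product and permutations.
If it holds on every $\N(\simplex^n)$, then it holds on every $\N(\cube^n)$.
In particular,
\[
x \star y = -(-1)^{|x||y|}\, y \star x,
\qquad
(x \star y) \star z = -(-1)^{|x|}\, x \star (y \star z),
\qquad
\star \circ \Delta = 0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:natural}, Theorem~\ref{t:local E} and Lemma~\ref{l:multiplicative}, each $\Phi_S$ preserves $\bd$, $\epsilon$, $\Delta$ and the product.
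It therefore kills the difference of the two sides of an identity as in (3), and Lemma~\ref{l:detection} proves (3).

Relation \eqref{e:boundary} is such an identity.
The counit relations hold in the Serre coalgebra, and $\epsilon(x \star y) = 0$ for degree reasons.
This proves (1).

For a product $\star'$ as in (2) we have $\Phi_S(x \star' y) = \Phi_S(x) \ast \Phi_S(y) = \Phi_S(x \star y)$ for all $S$.
So $\star' = \star$ by Lemma~\ref{l:detection}.
\end{proof}

Part (3) does not extend to operations with several outputs.
The chain form of the Hirsch formula has three outputs, and it fails by Theorem~\ref{t:no-go}.

\begin{proof}[Proof of Theorem~\ref{t:structures}]
Only naturality for connections remains.
By \eqref{e:cs identities}, the map $\gamma \colon I \ot I \to I$ equals $s^0 \circ \CS$, so it is a morphism of $\E$-coalgebras by Theorem~\ref{t:local E}.
Hence so is $\gamma_i = \id \ot \gamma \ot \id$.
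In particular $\gamma_i$ preserves $\epsilon$ and $\Delta$.

If $i \notin S$, then $\pi_S\gamma_i$ is a projection $\pi_R$, and $\Phi_S\gamma_i = \Phi_R$.
If $i \in S$, then $\pi_S\gamma_i = \gamma_j\pi_R$ for some $j$ and $R$, and $\Phi_S\gamma_i = s^{j-1}\Phi_R$.
In both cases $\Phi_S\gamma_i$ preserves products.
So every $\Phi_S$ kills $\gamma_i(x \star y) - \gamma_i x \star \gamma_i y$, which is zero by Lemma~\ref{l:detection}.
\end{proof}

\subsection{Categorical reformulation}\label{ss:global}

We treat two situations together.
\begin{enumerate}
\item[(a)] $Y$ is a simplicial set, $X = \cU Y$, and $\cs \colon (\simplex^1)^n \to \simplex^n$ is the nerve of the map defined above.
\item[(b)] $Y = \Sing^\simplex\fZ$ and $X = \Sing^\cube\fZ$ for a space $\fZ$, and $\cs$ is Serre's map
\[
(x_1,\dots,x_n) \mapsto (x_1,\,x_1x_2,\,\dots,\,x_1\cdots x_n)
\]
from $[0,1]^n$ to the simplex $\{1 \ge y_1 \ge \dots \ge y_n \ge 0\}$.
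\end{enumerate}
The identities \eqref{e:cs identities} hold in (b) too, since both sides are affine in each variable and agree on vertices.
In either situation, $y \mapsto y\,\cs$ defines a linear map
\[
\CS_Y \colon \C(Y) \to \N(X).
\]
By the second row of \eqref{e:cs identities}, it sends a degenerate simplex to a degenerate cube or to a connection.
It therefore induces a map $\CS_Y^c \colon \N(Y) \to \Nc(X)$.

\begin{remark*}
In \cite[\S5.7]{KM22} this rule is presented as a map $\N(Y) \to \N(\cU Y)$, but it does not descend to those quotients.
If $y$ is the edge of $\simplex^1$, the degenerate simplex $ys^0$ is sent to the minimum $2^2 \to [1]$, which is a non-degenerate cube.
One must either leave the source unnormalized or divide the target by connections.
The next theorem covers both options.
The results of \cite{KM22} on representable objects are not affected by this point.
\end{remark*}

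\begin{theorem}\label{t:global}
In situations \textup{(a)} and \textup{(b)}, every map in the natural commutative square
\[
\begin{tikzcd}
\C(Y) \arrow[r,"\CS_Y"] \arrow[d] & \N(X) \arrow[d] \\
\N(Y) \arrow[r,"\CS_Y^c"] & \Nc(X)
\end{tikzcd}
\]
is a quasi-isomorphism of $\UM$-coalgebras and of $\E$-coalgebras.
\end{theorem}

\begin{proof}
The vertical maps preserve both structures by \eqref{e:extension}.
They are quasi-isomorphisms by \S\ref{ss:simplicial} and Lemma~\ref{l:connections}.
Since the left one is surjective, it suffices to treat $\CS_Y$.

\medskip\noindent\textit{Claim 1.}
For every $y \in Y_n$,
\begin{equation}\label{e:factor}
(y\,\cs)_\ast = \CS_Y \circ y_\ast \circ \CS \colon \N(\cube^n) \to \N(X).
\end{equation}

Both sides send the top cell to $y\,\cs$.
On the facets we use the first row of \eqref{e:cs identities} and induction on $n$.
Writing $\pi = \pi_{\{1,\dots,i-1\}}$, we obtain
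\begin{align*}
(y\,\cs)_\ast\delta_i^1 &= (yd^{i-1}\cs)_\ast = \CS_Y\, y_\ast\, d^{i-1}\,\CS = \CS_Y\, y_\ast\,\CS\,\delta_i^1,\\
(y\,\cs)_\ast\delta_i^0 &= (y\iota\,\cs)_\ast\pi = \CS_Y\, y_\ast\,\iota\,\CS\,\pi = \CS_Y\, y_\ast\,\CS\,\delta_i^0.
\end{align*}
This proves the claim.

The map $(y\,\cs)_\ast$ is a morphism of coalgebras over both operads.
So is $y_\ast \circ \CS$, by Theorems~\ref{t:local E} and~\ref{t:local M}, and it sends the top cell to $y$.
By \eqref{e:factor}, $\CS_Y$ commutes on $y$ with the differential and with every operation.
Since $y$ is arbitrary, $\CS_Y$ is a morphism of coalgebras over both operads.

\medskip\noindent\textit{Claim 2.}
The map $\CS_Y$ is a quasi-isomorphism.

We apply \S\ref{ss:acyclic}, as in \cite{EM53}.
The models are the simplices and cubes, simplicial in (a) and topological in (b).
The functor $\C(Y)_n$ is free on the $n$-simplex.
The functor $\N(X)_n$ is a retract of the free functor on the $n$-cube.
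Indeed, the commuting operators $R_i f = f\delta_i^0\sigma_i$ give a natural map $\prod_i(1-R_i)$ that kills degenerate cubes and is the identity modulo them.

On a model, $\C(Y)$ has no homology in positive degrees.
To see the same for $\N(X)$, let $o$ be the initial vertex of the model.
For an $n$-cube $f$, define an $(n+1)$-cube $hf$ by $hf(0,x) = o$ and $hf(1,x) = f(x)$.
This is an order-preserving map in (a), and in (b) we extend it affinely in the first variable.
The operator $h$ preserves degenerate cubes, and $\bd h + h\bd = \id$ in positive degrees.

Finally, $\CS_Y$ is the identity on vertices and on $1$-cells, so it induces an isomorphism on $\mathrm H_0$.
\end{proof}

\begin{corollary}\label{c:zigzag}
For every cubical set $X$, the unit of the adjunction and the Cartan--Serre map give a natural zig-zag
\[
\N(X) \longrightarrow \Nc(\cU\cT X) \longleftarrow \N(\cT X)
\]
of quasi-isomorphisms of $\UM$-coalgebras and of $\E$-coalgebras.
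\end{corollary}

\begin{proof}
Both maps preserve the structures, and the second is a quasi-isomorphism by Theorem~\ref{t:global}.
For a simplicial set $Y$, define $\rho \colon \Nc(\cU Y) \to \N(Y)$ by $\rho(f) = f_\ast\EZ(\ee\cdots\ee)$.
This is a well-defined chain map, because $\EZ$ is natural with respect to $\cube_c$.
It satisfies $\rho \circ \CS_Y^c = \id$, so it is a quasi-isomorphism.
For $Y = \cT X$, the composite of $\rho$ with the first map is the subdivision map $\N(X) \to \N(\cT X)$.
This is the map on cellular chains induced by the homeomorphism $|X| \cong |\cT X|$, so it is a quasi-isomorphism.
\end{proof}

It is shown in \cite[\S5.4]{KM22} that subdivision does not preserve the cup-$1$ coproducts chosen there.
In fact no choice allows a direct comparison.
Let $T$ denote the transposition of tensor factors.

\begin{proposition}\label{p:no direct}
Let $\kk \ne 0$, and use the Serre and Alexander--Whitney coproducts.
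\begin{enumerate}
\item No morphism of dg coalgebras $\N(\cT\cube^2) \to \N(\cube^2)$ fixes the vertices.
\item Let $\Delta_1$ be any natural degree $1$ coproduct on simplicial chains with $\bd\Delta_1 + \Delta_1\bd = T\Delta - \Delta$.
Let $f \colon \N(X) \to \N(\cT X)$ be a natural chain map fixing the vertices.
Then for $X = \cube^2$ the image of $\Delta_1 f$ is not contained in that of $f \ot f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The image $q$ of the diagonal edge would satisfy $\Delta q = \lo\lo \ot q + q \ot \hi\hi$.
It would thus be a combination of edges of $\cube^2$ from $\lo\lo$ to $\hi\hi$, and there are none.
This contradicts $\bd q = \hi\hi - \lo\lo$.

(2) Neither $\cT\cube^1$ nor $\cT\cube^2$ has a nonzero top-dimensional cycle.
So $f$ fixes the sides of the square, and $f(\ee\ee) = t_1 - t_2$, where $t_1$ and $t_2$ are the two triangles.
The component of $\Delta_1[0,1,2]$ in bidegree $(2,1)$ has the form $[0,1,2] \ot c$.
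Comparing components of bidegree $(2,0)$ in the equation for $\Delta_1$ gives $\bd c = [0] - [2]$, so $c \ne 0$.

By naturality, the component of $\Delta_1 f(\ee\ee)$ in bidegree $(2,1)$ is $t_1 \ot c_1 - t_2 \ot c_2$, where $c_i$ is the copy of $c$ in $t_i$.
If this lay in the image of $f \ot f$, then $c_1 = c_2$ would be a combination of sides of the square.
The two triangles have no side of the square in common, so $c$ would be zero.
\end{proof}

\section{Future work}\label{s:future}

Theorem~\ref{t:no-go} rules out surjection operad actions that are natural in cubical sets.
It does not rule out an action on the cochains of $\Sing^\cube\fZ$ or of $\cU Y$ that extends the Serre product and is natural only in $\fZ$ or $Y$.
These cubical sets do not have long diagonals, and we do not know whether such an action exists.

The $\E$-structure on cubical chains is monoidal by construction, and by Theorem~\ref{t:global} it is also strictly compatible with the simplicial one.
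This makes it a natural candidate for a Barratt--Eccles version of the comparison in \cite{MR24} between the cobar construction and the chains on a based loop space.

\end{document}
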